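\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\lv}{\bar\lambda_{\mathrm c}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Ordered thresholds in homological percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson Boolean model on a large $d$-dimensional torus. A $k$-cycle of the covered region is called giant if it is homologically non-trivial in the torus. Bobrowski and Skraba conjectured that giant cycles appear at sharp thresholds which increase strictly with $k$, from the critical intensity of the covered region to that of the vacant region. We prove the strict inequalities in every dimension, by showing that the thresholds are superadditive in $k$. We also prove that the threshold in degree $d-1$ is sharp and has the conjectured value. This settles the conjecture for $d=3$. Finally, for $2\le k\le d-2$ and coefficients of characteristic other than two, we obtain a sharp transition around a value that may depend on the size of the torus.
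\end{abstract}

\section{Introduction}
\label{sec:intro}

A union of randomly placed unit balls has two classical phase transitions. As the intensity of the centers grows, the covered region acquires an unbounded component, and the vacant region loses one. In the plane these happen at the same intensity. In three or more dimensions they do not \citep{sarkar}, and there is an interval of intensities on which both regions percolate.

Connectivity says little about how the covered region changes across this interval. Near the lower end one expects a network of thin filaments, and near the upper end a solid pierced by thin channels. Describing the passage from one to the other calls for surfaces as well as paths, a viewpoint that goes back to the plaquette model of \citet{accfr}. The natural language is that of homology, for which we refer to \citet{hatcher}.

\emph{Homological percolation}, introduced by \citet{bsEuler,bs}, places the balls on a large $d$-dimensional torus and asks when their union contains a \emph{giant $k$-cycle}, that is, one which does not bound in the torus. For every degree $1\le k\le d-1$, \citet{bs} define a lower threshold, below which giant $k$-cycles are exponentially unlikely, and an upper threshold, above which it is exponentially unlikely that any class is missing. They show that both are non-decreasing in $k$ and that, for $k=1$, both equal the critical intensity of the covered region. They conjecture that the two thresholds always agree, that they increase strictly with $k$, and that the last one is the critical intensity of the vacant region.

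Later work has mostly concerned related models. For plaquette and permutohedral percolation, \citet{dks} prove sharp transitions around values that may depend on the size of the torus. They identify these values in the extreme degrees and in the self-dual middle degree, and compare them across degrees and dimensions. \citet{ss} treat the middle degree for Voronoi percolation, which is also self-dual, and \citet{kbs} prove sharpness for infinite tubes of plaquettes. The Boolean model has no self-duality. For it, \citet{gorski} extends the case $k=1$ to Riemannian manifolds and records that the higher thresholds have not been established.

Our first main result, Theorem~\ref{thm:super}, gives the strict inequalities. The geometric picture of its proof resembles a construction that \citet{hv} use to produce unbounded cycles in the Vietoris--Rips complex: attach to a fixed flat all the subcritical clusters that meet it, and take the boundary of the resulting set. This boundary is a cycle of codimension one which avoids the clusters. They apply the construction to vacant clusters. Here the clusters are those of a subcritical portion of the balls, and the resulting hypersurface slices a giant $(k+1)$-cycle. The slice is a giant $k$-cycle that survives the removal of that entire portion. Hence, consecutive thresholds differ by at least the critical intensity of the covered region. In algebraic form, the slicing is the cup-product argument of Lusternik and Schnirelmann. See \citet{karasev} for its use in deterministic coloring problems, and \citet{py} for a related splitting argument for loss thresholds of quantum codes.

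Our second main result, Theorem~\ref{thm:top}, identifies the threshold in degree $d-1$. One inequality was derived by \citet{bs} from the exponential decay of subcritical vacant clusters \citep{drt}. The other requires control of the vacant region throughout its supercritical phase. For the covered region such control is due to \citet{tanemura}. We know of no published counterpart for the vacant region, and prove what we need by the renormalization method of \citet{gm}. The first two theorems together prove the conjecture in dimension three.

For $d\ge4$, one part of the conjecture remains open: we do not prove that the lower and upper thresholds agree when $2\le k\le d-2$. Our third main result, Theorem~\ref{thm:finite}, is a finite-size substitute. On every large torus the giant $k$-cycles appear within a window of vanishing width. Between consecutive windows there is an interval, of length bounded away from zero, on which all giant cycles of one degree and none of the next are present, up to an exponentially small probability.

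Section~\ref{sec:model} contains the definitions and the precise statements. Theorems~\ref{thm:super}, \ref{thm:top} and~\ref{thm:finite} are proved in Sections~\ref{sec:super}, \ref{sec:top} and~\ref{sec:finite}, respectively.

\section{Model and main results}
\label{sec:model}

Fix $d\ge3$ and a field $\F$, which serves as the coefficient field for homology and cohomology. Let $\T_N:=\R^d/N\Z^d$, where $N$ is a large real number. We write $o$ for the origin, $e_1,\dots,e_d$ for the coordinate vectors and $B_r(x)$ for the closed Euclidean ball. For a locally finite subset $X$ of $\R^d$ or $\T_N$, the \emph{covered region} is
\[
O(X):=\bigcup_{x\in X}B_1(x),
\]
and its complement $V(X)$ is the \emph{vacant region}. Under $\P_\la$, the set $X$ is a Poisson point process of intensity $\la$, on $\R^d$ or on $\T_N$ according to the context. On $\R^d$, put
\begin{align*}
\lc&:=\inf\{\la:\ \P_\la(o\text{ lies in an unbounded component of }O(X))>0\},\\
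\lv&:=\sup\{\la:\ \P_\la(o\text{ lies in an unbounded component of }V(X))>0\}.
\end{align*}

For finite $X\subset\T_N$ and $1\le k\le d-1$, the space of \emph{giant $k$-cycles} is
\[
G_k(X):=\operatorname{im}\big(H_k(O(X))\to H_k(\T_N)\big).
\]
The events that some, respectively all, giant $k$-cycles are present are
\[
E_k:=\{G_k(X)\ne0\},\qquad A_k:=\{G_k(X)=H_k(\T_N)\}.
\]
Both are increasing in the covered region. The lower and upper thresholds are
\begin{align*}
\la_{0,k}&:=\sup\Big\{\la:\ \limsup_{N\to\infty}\tfrac1N\log\P_\la(E_k)<0\Big\},\\
\la_{1,k}&:=\inf\Big\{\la:\ \limsup_{N\to\infty}\tfrac1N\log\P_\la(A_k^c)<0\Big\}.
\end{align*}
\citet{bs} work on the unit torus with intensity $n$ and radius $(\la/n)^{1/d}$, which is the same model with $N=(n/\la)^{1/d}$. Their Theorem~3.1 states that both sequences are non-decreasing in $k$, and that
\begin{equation}
\label{eq:known}
0<\lc=\la_{0,1}=\la_{1,1},\qquad \la_{0,k}\le\la_{1,k}\le\lv<\infty.
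\end{equation}
Their Conjecture~3.2 asserts that $\la_{0,k}$ and $\la_{1,k}$ have a common value $\la_k$, and that
\begin{equation}
\label{eq:conj}
\lc=\la_1<\la_2<\dots<\la_{d-1}=\lv.
\end{equation}

Our first result is a quantitative form of the strict inequalities.

\begin{theorem}[Superadditivity]
\label{thm:super}
Let $k,l\ge1$ with $k+l\le d-1$. Then,
\[
\la_{0,k+l}\ge\la_{0,k}+\la_{0,l}\qquad\text{and}\qquad\la_{1,k+l}\ge\la_{1,k}+\la_{0,l}.
\]
In particular, each of the two sequences increases by at least $\lc$ at every step.
\end{theorem}

The second result concerns the right end of \eqref{eq:conj}.

\begin{theorem}[Top degree]
\label{thm:top}
We have $\la_{0,d-1}=\la_{1,d-1}=\lv$.
\end{theorem}

Combining the two theorems with \eqref{eq:known} gives the following.

\begin{corollary}
\label{cor:main}
For every $d\ge3$, every field $\F$ and $i\in\{0,1\}$,
\[
\lc=\la_{i,1}<\la_{i,2}<\dots<\la_{i,d-1}=\lv,
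\]
and $k\lc\le\la_{i,k}\le\lv-(d-1-k)\lc$ for all $k$. For $d=3$, the conjecture of Bobrowski and Skraba holds in full.
\end{corollary}

In particular $\lv\ge(d-1)\lc$, which strengthens the inequality $\lv>\lc$ of \citet{sarkar}.

For the third result, note that for fixed $N$ the function $\la\mapsto\P_\la(E_k)$ is analytic and increases from $0$ to $1$. Let $\la_k(N)$ be the intensity at which it equals $1/2$.

\begin{theorem}[Finite-size thresholds]
\label{thm:finite}
Assume that the characteristic of $\F$ is not $2$, and let $\eps,\mu\in(0,\lc)$. There exists $c>0$ such that the following holds for all large $N$.
\begin{itemize}
\item[(a)] For $1\le k\le d-1$,
\[
\P_{\la_k(N)-\eps}(E_k)\le N^{-c}\qquad\text{and}\qquad\P_{\la_k(N)+\eps}(A_k)\ge1-N^{-c}.
\]
\item[(b)] For $1\le k\le d-2$, there is an interval of length $\mu$ inside $[\la_k(N),\la_{k+1}(N)]$ on which
\[
\P_\la(A_k\setminus E_{k+1})\ge1-e^{-cN}.
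\]
\end{itemize}
\end{theorem}

Thus, every sequence of tori with $N\to\infty$ has a subsequence along which all $d-1$ transitions are sharp, with limiting locations that satisfy \eqref{eq:conj}. To deduce $\la_{0,k}=\la_{1,k}$ for $2\le k\le d-2$, one would need the convergence of $\la_k(N)$ and exponential bounds in (a). We prove neither.

\section{Strict inequalities between thresholds: proof of Theorem~\ref{thm:super}}
\label{sec:super}

We first describe the geometry in the case $l=1$. Split the centers into two sets $X$ and $Y$, and suppose that all components of $O(Y)$ are small. As in \citet[Section~4]{hv}, attach to a coordinate hyperplane of $\T_N$ all the components that meet it, and thicken the result slightly. Its boundary on either side is a giant $(d-1)$-cycle disjoint from $O(Y)$. The intersection of this cycle with a giant $(k+1)$-cycle of $O(X\cup Y)$ is therefore a $k$-cycle of $O(X)$, and it is giant for a suitable choice of the hyperplane.

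The following deterministic lemma is the precise statement, for general $l$.

\begin{lemma}[Slicing]
\label{lem:slice}
Let $X,Y\subset\T_N$ be finite, let $k+l\le d-1$, and assume that $G_l(Y)=0$.
\begin{itemize}
\item[(a)] If $G_k(X)=0$, then $G_{k+l}(X\cup Y)=0$.
\item[(b)] If $G_k(X)\ne H_k(\T_N)$, then $G_{k+l}(X\cup Y)\ne H_{k+l}(\T_N)$.
\end{itemize}
\end{lemma}

We deduce the theorem before proving the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $X$ and $Y$ be independent Poisson processes on $\T_N$ with intensities $\la$ and $\mu$. Their union has intensity $\la+\mu$, so Lemma~\ref{lem:slice} gives
\begin{align}
\P_{\la+\mu}(E_{k+l})&\le\P_\la(E_k)+\P_\mu(E_l),\label{eq:sum}\\
\P_{\la+\mu}(A_{k+l}^c)&\ge\P_\la(A_k^c)\,\P_\mu(E_l^c).\label{eq:prod}
\end{align}
Fix $\mu<\la_{0,l}$. If $\la<\la_{0,k}$, the right-hand side of \eqref{eq:sum} decays exponentially in $N$, and so $\la+\mu\le\la_{0,k+l}$. If $\la<\la_{1,k}$, then $\limsup_N N^{-1}\log\P_\la(A_k^c)=0$, while $\P_\mu(E_l^c)\to1$. By \eqref{eq:prod}, the probability of $A_{k+l}^c$ does not decay exponentially at intensity $\la+\mu$, nor at any smaller one. Hence $\la+\mu\le\la_{1,k+l}$. Taking suprema over $\la$ and $\mu$ proves both inequalities. The last assertion is the case $l=1$, by \eqref{eq:known}.
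\end{proof}

To avoid questions of transversality, we carry out the intersections in cohomology.

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Let $I^k(X)$ be the kernel of the restriction map $H^k(\T_N)\to H^k(O(X))$. Since $\F$ is a field, $I^k(X)$ is the annihilator of $G_k(X)$. We claim that
\begin{equation}
\label{eq:cup}
\alpha\in I^k(X),\ \beta\in I^l(Y)\quad\Longrightarrow\quad\alpha\smile\beta\in I^{k+l}(X\cup Y).
\end{equation}
A finite union of closed balls is a subcomplex of some triangulation of $\T_N$ \citep{loj}, and hence a deformation retract of an open neighborhood. Therefore $\alpha$ vanishes on an open set $U\supset O(X)$, and $\beta$ vanishes on an open set $W\supset O(Y)$. By the exact sequence of a pair, they lift to classes in $H^k(\T_N,U)$ and $H^l(\T_N,W)$. The relative cup product of the lifts belongs to $H^{k+l}(\T_N,U\cup W)$ and maps to $\alpha\smile\beta$; see \citet[Section~3.2]{hatcher}. So $\alpha\smile\beta$ vanishes on $U\cup W\supset O(X\cup Y)$, which proves \eqref{eq:cup}.

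The ring $H^*(\T_N)$ is the exterior algebra on $d$ generators. Write $\xi_S$, $S\subset\{1,\dots,d\}$, for its monomial basis. By assumption, $I^l(Y)=H^l(\T_N)$. In case (a) we also have $I^k(X)=H^k(\T_N)$, and the products in \eqref{eq:cup} span $H^{k+l}(\T_N)$. In case (b), choose a non-zero $\alpha\in I^k(X)$ and a monomial $\xi_S$ that occurs in it. Let $S'$ be a set of size $l$ disjoint from $S$. Then $\xi_{S\cup S'}$ occurs in $\alpha\smile\xi_{S'}$, so $I^{k+l}(X\cup Y)\ne0$.
\end{proof}

\section{The threshold in the top degree: proof of Theorem~\ref{thm:top}}
\label{sec:top}

By \eqref{eq:known}, we only need to show that giant $(d-1)$-cycles are exponentially unlikely when $\la<\lv$. Such cycles are blocked by vacant loops that wind around the torus. The main step is to find these loops inside slabs of bounded thickness.

\begin{proposition}[Vacant loops]
\label{prop:loop}
Let $\la<\lv$. There exist $c,h>0$ such that for all large $N$, with $\P_\la$-probability at least $c$, the set $V(X)\cap\{|x_3|\le h\}$ contains a loop that lifts to a path from $o$ to $Ne_1$.
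\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $\la<\lv$. The event in Proposition~\ref{prop:loop} depends only on the points of $X$ in $\{|x_3|\le h+1\}$, so it has $\lfloor N/(2h+3)\rfloor$ independent translates. The same is true after permuting the coordinates. Hence, with probability at least
\[
1-d(1-c)^{\lfloor N/(2h+3)\rfloor},
\]
the vacant region contains loops homologous to each of the $d$ coordinate circles. A $(d-1)$-cycle in $O(X)$ is disjoint from these loops, so it has intersection number zero with a basis of $H_1(\T_N)$. By Poincar\'e duality, it is trivial in $H_{d-1}(\T_N)$. Thus $\P_\la(E_{d-1})$ decays exponentially, and $\la_{0,d-1}\ge\lv$.
\end{proof}

The proof of Proposition~\ref{prop:loop} follows the dynamic renormalization of \citet{gm}. As in \citet{mt}, uniqueness of the unbounded component takes the place of seeds. Rotation invariance makes the usual steering unnecessary, because each step can be aimed directly at its target. We use two lemmas, which are proved at the end of the section.

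Divide $\T_N$ into congruent closed cubes of side length $N/\lceil N\rceil\in[1/2,1]$, called \emph{cells}. The first lemma says that a small change of intensity can pay for emptying or filling a sparse set of cells. Part (b) is needed only in Section~\ref{sec:finite}.

\begin{lemma}[Emptying and filling]
\label{lem:cells}
For $0<\eps<\Lambda$ there exists $\eta\in(0,1)$, independent of $N$, with the following property. Select each cell independently with probability at most $\eta$.
\begin{itemize}
\item[(a)] Let $\eps<\la\le\Lambda$. If the points in the selected cells are deleted from an independent Poisson process of intensity $\la$, what remains stochastically dominates a Poisson process of intensity $\la-\eps$.
\item[(b)] The set of points within distance $1$ of the selected cells is stochastically dominated by $O(Z)$, where $Z$ is a Poisson process of intensity $\eps$.
\end{itemize}
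\end{lemma}

\begin{lemma}[Aiming]
\label{lem:aim}
Let $\la<\lv$ and $\delta>0$. The following holds for all large $R$. Let $K\subset\R^d$ be a deterministic connected open set of diameter at least $R/10$, let $y\in K$, and let $R/2\le|z-y|\le2R$. Then, with $\P_\la$-probability at least $1-\delta$, there is a path in $V(X)\cap B_{2R}(y)$ from $K$ to $B_{R/10}(z)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
Fix $\la<\la'<\la''<\lv$, and let $\eta$ be given by Lemma~\ref{lem:cells} for $\eps=\la'-\la$ and $\Lambda=\la'$. In this proof, $X$ has intensity $\la'$. Let $R$ be a large constant, to be chosen below, and put
\[
m:=\lfloor N/R\rfloor-13,\qquad\mathcal G:=\{0,R,\dots,mR\}^2\times\{0\}^{d-2}.
\]
We call the points of $\mathcal G$ \emph{sites}. Two sites are neighbors if they are at distance $R$. The balls $B_{6R}(z)$, $z\in\mathcal G$, lie in a box with sides shorter than $N$, which we regard as a subset of both $\R^d$ and $\T_N$.

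For each site $z$, give every cell contained in $B_{6R}(z)$ a \emph{$z$-mark} with probability $\eta/170$. Also give every cell an \emph{initial mark} with probability $\eta/170$. All marks are independent of each other and of $X$. Let $\hat X$ be obtained from $X$ by deleting the points in marked cells. A cell is eligible for at most $13^2+1=170$ marks, so $\hat X$ dominates a Poisson process of intensity $\la$, by Lemma~\ref{lem:cells}(a). It is therefore enough to find the loop in $V(\hat X)$.

We condition on the event that all cells meeting $B_{17R}(o)$ carry an initial mark. Its probability is bounded below uniformly in $N$, and it implies that $B_{15R}(o)\subset V(\hat X)$.

\medskip
\noindent\textbf{The exploration.}
We grow a connected open set $K\subset V(\hat X)$. Between steps, $X$ has been revealed exactly in the cells at distance less than $2$ from $K$. At the start, $K$ is the interior of $B_{R/10}(o)$, and $o$ is the only site declared \emph{reached}.

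In each step we choose, by a fixed rule, a site $z\ne o$ that has not been tried and has a reached neighbor $z_0$, together with a point $y\in K\cap B_{R/10}(z_0)$. We stop when there is no such site. Let $H$ be the compact set of points within distance $1$ of the revealed cells. Then $K\subset H$, and $V(X)\setminus H$ depends only on the points of $X$ in unrevealed cells.

For each cell $Q$ meeting $H\cap B_{2R}(y)$, let $P_Q$ be the open ball of radius $2\sqrt d+4$ around its center. This ball contains $Q$ and meets $K$. Call $Q$ \emph{cleared} if all cells within distance $1$ of $P_Q$ carry a $z$-mark, in which case $P_Q\subset V(\hat X)$. For large $R$, all these cells are contained in $B_{6R}(z)$. We now do the following.
\begin{enumerate}
\item Reveal the $z$-marks, and add to $K$ the balls $P_Q$ of all cleared cells.
\item Add to $K$ all components of $V(X)\cap\operatorname{int}B_{3R}(y)$ that meet one of these balls.
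\item Declare $z$ reached if $K$ now meets $B_{R/10}(z)$.
\end{enumerate}
The components in the second operation are found incrementally. Revealing the cells at distance less than $2$ from the current set determines $V(X)$ on its open $1$-neighborhood. We extend the components inside this neighborhood and repeat. This procedure reveals exactly the cells at distance less than $2$ from the new set $K$. Each decision to reveal a cell depends only on what has already been seen. Hence, given the past, $X$ is still a Poisson process in the unrevealed cells.

\medskip
\noindent\textbf{Probability of success.}
We claim that for every $p<1$ we can choose $R$ so that each step reaches its site with conditional probability at least $p$. Condition on the past at the beginning of a step. Call a cell $Q$ a \emph{contact} if there is a path $\gamma\colon[0,1]\to B_{2R}(y)$ from $Q\cap H$ to $B_{R/10}(z)$ that is either constant or satisfies $\gamma((0,1])\subset V(X)\setminus H$. If some contact is cleared, then $z$ is reached.

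Let $J$ be the number of contacts. The set of contacts is independent of the $z$-marks. Each contact is cleared with probability at least $a=a(d,\eta)>0$. Among any $t$ contacts there are at least $t/C$ whose clearing involves disjoint sets of cells, where $C=C(d)$. So the step fails with conditional probability at most
\begin{equation}
\label{eq:fail}
\P(J\le t\mid\text{past})+(1-a)^{t/C}.
\end{equation}

To bound the first term, form an auxiliary process $\tilde X$ as follows. Keep $X$ in the unrevealed cells, replace it by an independent copy in the revealed cells, and add an independent Poisson process $Z$ of intensity $\la''-\la'$. Given the past, $\tilde X$ is a Poisson process of intensity $\la''$.

Suppose that a path in $V(\tilde X)\cap B_{2R}(y)$ leads from $K$ to $B_{R/10}(z)$. Since $V(\tilde X)\setminus H\subset V(X)$, its last point in $H$ belongs to a contact, and this point is not covered by $O(Z)$. Thus there is no such path if $O(Z)$ covers all contacts. A given cell is covered by $O(Z)$ with probability at least $b=b(d,\la''-\la')>0$. By the Harris inequality \citep[Theorem~20.4]{lp}, any $t$ or fewer given cells are all covered with probability at least $b^t$. As $Z$ is independent of the contacts, Lemma~\ref{lem:aim} at intensity $\la''$ yields
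\[
b^t\,\P(J\le t\mid\text{past})\le\delta
\]
for any prescribed $\delta>0$, provided that $R$ is large. The constants $a$, $b$ and $C$ do not depend on $R$. Choosing first $t$, then $\delta$ and then $R$, we make \eqref{eq:fail} smaller than $1-p$. This proves the claim.

\medskip
\noindent\textbf{Closing the loop.}
Each site is tried at most once. By the usual sequential coupling \citep[Lemma~1]{gm}, the set of reached sites dominates the cluster of $o$ in Bernoulli site percolation on $\mathcal G$ with parameter $p$. In that model, suppose that the corners $o$ and $mRe_1$ are not connected. Then a path of closed sites, with diagonal steps allowed, runs from the side between them to one of the other three sides. Such a path with $j$ sites has at most $2j$ possible starting points. So this event has probability at most $\sum_{j\ge1}2j\,8^j(1-p)^j$, which is less than $1/2$ if we fix $p$ close to $1$.

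Hence, with conditional probability at least $1/2$, the set $K$ contains a path in $\R^d$ from $o$ to a point $w\in B_{R/10}(mRe_1)$. The segment from $w$ to $Ne_1$ has length less than $15R$, so it projects into $B_{15R}(o)\subset V(\hat X)$. The path and the segment form the required loop, with $h=6R$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
(a) Given their number, the points in a cell are independent and uniform, so it suffices to compare the numbers. Let $v\in[2^{-d},1]$ be the volume of a cell, and let $M$ and $M'$ be Poisson variables with means $\la v$ and $(\la-\eps)v$. Their likelihood ratio is monotone, so $M$ conditioned to be positive dominates $M'$ conditioned to be positive. It is therefore enough that $(1-\eta)\P(M\ge1)\ge\P(M'\ge1)$. This holds for $\eta\le2^{-d}\eps e^{-\Lambda}$, because
\[
\P(M\ge1)-\P(M'\ge1)=e^{-\la v}(e^{\eps v}-1)\ge2^{-d}\eps e^{-\Lambda}.
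\]

(b) Every point lies within distance $2$ of at most $C=C(d)$ cells. For each cell $Q$, let $Z_Q$ be an independent Poisson process of intensity $\eps/C$ on the $2$-neighborhood of $Q$. The union of these processes is dominated by a Poisson process of intensity $\eps$. The events that $O(Z_Q)$ contains the closed $1$-neighborhood of $Q$ are independent, and their probabilities have a positive lower bound depending only on $d$ and $\eps$. Take $\eta$ smaller than this bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aim}]
Since $\la<\lv$, the vacant region almost surely has an unbounded component $\mathcal C$, and this component is unique \citep{mr}. Let $\theta:=\P_\la(o\in\mathcal C)>0$. We choose a radius $r$, and then $R>20r$, so that each of the following events has probability at least $1-\delta/3$:
\begin{itemize}
\item[(i)] $\mathcal C$ meets $K\cap B_r(y)$;
\item[(ii)] a vacant path in $B_{|z-y|}(y)$ joins $B_r(y)$ to the cap $\partial B_{|z-y|}(y)\cap B_{|z-y|/20}(z)$;
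\item[(iii)] any two points of $B_r(y)$ that have vacant paths to $\partial B_{R/2}(y)$ are joined by a vacant path in $B_{R/2}(y)$.
\end{itemize}
The cap is contained in $B_{R/10}(z)$, so the required path exists when all three events occur.

For (i), note that $K$ is connected, contains $y$ and leaves $B_r(y)$. For any integer $j$, the set $K\cap B_r(y)$ therefore contains $j$ points at mutual distances at least $r/j$. By Chebyshev's inequality, the probability that none of them lies in $\mathcal C$ is at most
\[
\frac1{j\theta}+\frac1{\theta^2}\sup_{|x|\ge r/j}\big|\P_\la(o\in\mathcal C,\,x\in\mathcal C)-\theta^2\big|.
\]
The Poisson process is mixing, so this is at most $\delta/3$ if $j$ and then $r$ are large, uniformly in $K$.

For (ii), cover the sphere $\partial B_{|z-y|}(y)$ by $M=M(d)$ rotated copies of the cap. The $M$ corresponding failure events are increasing in $X$ and have the same probability. If they all occur, then $\mathcal C$ misses $B_r(y)$. By the Harris inequality, each has probability at most $\P_\la(\mathcal C\cap B_r(o)=\varnothing)^{1/M}$, which is at most $\delta/3$ for large $r$.

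For (iii), fix $r$. The set $V(X)\cap B_r(y)$ is a ball with finitely many balls removed, so it has finitely many path components. Those contained in bounded vacant components have no vacant path to $\partial B_{R/2}(y)$ once $R$ is large. The others lie in $\mathcal C$, and are joined to each other inside $B_{R/2}(y)$ once $R$ is large. Hence the probability of (iii), which does not depend on $y$, tends to $1$ as $R\to\infty$.
\end{proof}

\section{Finite-size thresholds: proof of Theorem~\ref{thm:finite}}
\label{sec:finite}

The proof rests on three estimates. The first passes from one giant cycle to all of them. It is the symmetry argument of \citet{dks}, and it is the only place where the characteristic matters.

\begin{lemma}[Symmetrization]
\label{lem:sym}
If the characteristic of $\F$ is not $2$, there exist $c,M>0$ such that for all $\la$, $N$ and $k$,
\[
\P_\la(A_k)\ge c\,\P_\la(E_k)^M\qquad\text{and}\qquad\P_\la(E_k^c)\ge c\,\P_\la(A_k^c)^M.
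\]
\end{lemma}

The second estimate bounds the width of each transition.

\begin{lemma}[Window bound]
\label{lem:window}
For $0<\eps<\Lambda$ there exists $c>0$ such that for large $N$, all $\la\in(\eps,\Lambda]$ and $\mathcal E\in\{E_k,A_k\}$,
\[
\P_{\la-\eps}(\mathcal E)\,\P_{\la+\eps}(\mathcal E^c)\le N^{-c}.
\]
\end{lemma}

The third is a version of \eqref{eq:sum} that remains useful when $E_k^c$ is very unlikely.

\begin{lemma}[Separation bound]
\label{lem:sep}
For $\mu\in(0,\lc)$ there exists $c>0$ such that for large $N$, all $\la>0$ and $1\le k\le d-2$,
\[
\P_\la(E_k^c)\,\P_{\la+\mu}(E_{k+1})\le e^{-cN}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(a) By \eqref{eq:known}, we have $\eps<\la_k(N)<2\lv$ for large $N$. At intensity $\la_k(N)$, the event $E_k^c$ has probability $1/2$, and by Lemma~\ref{lem:sym} the probability of $A_k$ is bounded below. Apply Lemma~\ref{lem:window} with $\eps/2$ in place of $\eps$, once to $E_k$ at $\la=\la_k(N)-\eps/2$ and once to $A_k$ at $\la=\la_k(N)+\eps/2$. This gives both bounds, after decreasing $c$.

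(b) Let $c$ be the constant of Lemma~\ref{lem:sep}, and define $\la^*$ by $\P_{\la^*}(E_k^c)=e^{-cN/2}$. Then $\P_{\la^*+\mu}(E_{k+1})\le e^{-cN/2}$. In particular, $\la_k(N)\le\la^*$ and $\la^*+\mu\le\la_{k+1}(N)$ for large $N$. By Lemma~\ref{lem:sym}, $\P_{\la^*}(A_k^c)$ is at most a constant times $e^{-cN/(2M)}$. By monotonicity, the bounds for $A_k^c$ and $E_{k+1}$ both hold throughout $[\la^*,\la^*+\mu]$.
\end{proof}

We now prove the three lemmas in turn.

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
The events $E_k$ and $A_k$ are unchanged by extending the field, so we may assume that $\F$ is a finite field of odd characteristic or $\F=\R$. Let $\Gamma$ be the group of signed permutations of the coordinates, and let $M:=|\Gamma|$. This group preserves $\P_\la$ and acts on $H_k(\T_N)=\bigwedge^k\F^d$. The sign changes act on the monomials through distinct characters, and the permutations act transitively on the monomials up to sign. Hence, the orbit of every non-zero vector spans the whole space.

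If $\F$ is finite, there is a non-zero $v$ with $\P_\la(v\in G_k(X))\ge c'\,\P_\la(E_k)$, where $c'$ depends only on $d$ and $\F$. The events $\{gv\in G_k(X)\}$, $g\in\Gamma$, are increasing and have equal probabilities, and their intersection is $A_k$. The Harris inequality gives the first bound.

If $\F=\R$, declare the monomials orthonormal and let $n:=\binom dk$. For unit vectors $v$ and $w$, averaging first over sign changes and then over permutations gives
\[
\frac1M\sum_{g\in\Gamma}\langle gv,w\rangle^2=\frac1n.
\]
So a subspace that passes within distance $1/(2\sqrt n)$ of every $gv$ has no unit normal vector, and is the whole space. Using a finite net of the unit sphere, choose $v$ such that $G_k(X)$ passes within this distance of $v$ with probability at least $c'\,\P_\la(E_k)$. We conclude by the Harris inequality as before.

For the second bound, apply the same argument to the annihilator $I^k(X)\subset H^k(\T_N)$. This subspace is decreasing in $X$. It is non-zero exactly on $A_k^c$, and it is the whole space exactly on $E_k^c$.
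\end{proof}

For Lemma~\ref{lem:window}, we combine translation invariance with a lower bound on influences, following \citet{fk}. We use the theorem of \citet{bkkkl}. For an event of probability $\varphi$ that depends on $n$ independent uniform variables, it provides a variable whose influence is at least $c\,\varphi(1-\varphi)(\log n)/n$, with $c$ universal. Here the influence of a variable is the probability that the other variables do not determine the outcome. This can be much larger than the resampling influence, which \citet[Lemma~6]{hv} bound by a pivot probability. We turn it into a derivative by allowing cells to be empty or full.

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $\eta$ be given by Lemma~\ref{lem:cells}, and let $t\in[0,\eta]$. Independently, declare each cell \emph{full} with probability $t$, \emph{empty} with probability $\eta-t$, and \emph{ordinary} otherwise. A full cell contributes its closed $1$-neighborhood to the covered region, and an empty cell contributes nothing. An ordinary cell contributes the unit balls around the points of a Poisson process of intensity $\la$ in that cell. Let $\varphi(t)$ be the probability that the resulting covered region satisfies $\mathcal E$. By Lemma~\ref{lem:cells},
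\begin{equation}
\label{eq:ends}
\P_{\la-\eps}(\mathcal E)\le\varphi(0),\qquad\varphi(\eta)\le\P_{\la+\eps}(\mathcal E).
\end{equation}

Call a cell pivotal if $\mathcal E$ holds when the cell is full and fails when it is empty. Differentiating the product measure shows that $\varphi'(t)$ is the expected number of pivotal cells. The contribution of an ordinary cell lies between those of an empty and a full one. So, for $0<t<\eta$, the influence of a cell equals its probability of being pivotal. All $\lceil N\rceil^d$ cells have the same influence, by translation invariance. Encoding the state of each cell by a uniform variable, we obtain
\[
\varphi'(t)\ge c\,\varphi(t)(1-\varphi(t))\log N.
\]
Thus $\log(\varphi/(1-\varphi))$ grows by at least $c\eta\log N$ over $[0,\eta]$, which gives $\varphi(0)(1-\varphi(\eta))\le N^{-c\eta}$. Together with \eqref{eq:ends}, this proves the lemma.
\end{proof}

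The last proof uses the reverse hypercontractive inequality of \citet{mos}, in the following two-set form. Let $\omega$ have finitely many independent coordinates, and let $\omega'$ be obtained by resampling each coordinate independently with probability $\eta$. Then, for any events $\mathcal A$ and $\mathcal B$,
\begin{equation}
\label{eq:rh}
\P(\omega\in\mathcal A,\ \omega'\in\mathcal B)\ge\big(\P(\omega\in\mathcal A)\,\P(\omega\in\mathcal B)\big)^{2/\eta}.
\end{equation}
The exponent does not depend on the laws of the coordinates, so the inequality passes from finite to general state spaces by approximation with finite partitions.

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Fix $\eps>0$ with $\mu+\eps<\lc$, and let $\eta$ be such that Lemma~\ref{lem:cells}(b) holds for this $\eps$. Let $X$ and $Y$ be independent Poisson processes with intensities $\la$ and $\mu$. Obtain $(X',Y')$ by resampling the pair $(X,Y)$ in each cell independently with probability $\eta$. By Lemma~\ref{lem:cells}(b), we can couple the set of resampled cells with a Poisson process $Z$ of intensity $\eps$, independent of $(X,Y)$, so that
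\[
O(X'\cup Y')\subset O(X\cup Y\cup Z).
\]
Suppose that $G_k(X)=0$ and $G_{k+1}(X'\cup Y')\ne0$. Then $G_{k+1}(X\cup Y\cup Z)\ne0$, and Lemma~\ref{lem:slice}(a) shows that $G_1(Y\cup Z)\ne0$. Applying \eqref{eq:rh} with the cells as coordinates, we obtain
\[
\big(\P_\la(E_k^c)\,\P_{\la+\mu}(E_{k+1})\big)^{2/\eta}\le\P_{\mu+\eps}(E_1).
\]
The right-hand side does not depend on $\la$, and it decays exponentially in $N$ because $\mu+\eps<\lc=\la_{0,1}$.
\end{proof}

\end{document}
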